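# Resummation of gluino logarithms in the mass of the light MSSM Higgs boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the gluino is much heavier than the squarks, the prediction for the mass of the light MSSM Higgs boson contains both powers and logarithms of the mass ratio. The powers can be absorbed into the stop parameters, whereas the logarithms have so far been included only at fixed order. We resum them in an effective field theory (EFT) with squarks but no gluino. At leading order in the top Yukawa coupling we obtain the leading and next-to-leading logarithms to all orders in the strong coupling. For the terms that depend on stop mixing we also obtain the next-to-next-to-leading logarithms. The leading logarithms are further extended to all orders in the top Yukawa coupling. We recover the known two-loop result, including its constant term, and give explicit three- and four-loop coefficients.

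## 1 Introduction

In the Minimal Supersymmetric Standard Model (MSSM) the mass $M_h$ of the light Higgs boson is calculable, so its measured value constrains the superpartner spectrum. Accurate predictions match the MSSM onto the Standard Model (SM) at the stop mass scale $M_S$ and run the Higgs quartic coupling $\lambda$ down to the weak scale (see [1] for a review).

This one-step matching deteriorates if the gluino mass $M=|M_3|$ is much larger than $M_S$. In the $\overline{\rm DR}$ scheme the threshold corrections grow with powers of $M$ [2]. Bahl, Sobolev and Weiglein [3] removed these terms by extending the $\overline{\rm MDR}$ scheme of [4] to the stop mixing parameter $X_t$, which also reproduces the resummation of [5]. Their result still depends on

$$L=\ln (M^2/M_S^2),$$

and they left the resummation of these logarithms open. The logarithms are contained in the two-loop threshold corrections [6]. The three-loop results of [4, 7] are expansions in mass hierarchies, none of which has the gluino far above both stops. A three-loop fixed-order calculation for general masses, evaluated numerically, was presented in [8].

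Parts of the required EFT are known. Mühlleitner, Rzehak and Spira [9] showed, for Higgs production, that the Higgs–quark and Higgs–squark couplings run apart below $M$. Aebischer, Crivellin, Greub and Yamada [10] derived one-loop renormalisation-group equations (RGEs) for the stop sector without the gluino, omitting the Higgs self-coupling. Krämer, Summ and Voigt [11] integrated out the gluino at one loop. A two-step matching for $M_h$ with a different hierarchy, a single light stop, was carried out in [12]. To our knowledge the gluino logarithms in $M_h$ have not been resummed.

In this paper we perform that resummation. We supply two-loop RGEs for the gluino-less theory and the two-loop matching conditions for $\lambda$ at both thresholds. With $V\supset\frac\lambda2|H|^4$, we write

$$\lambda(M_S)=\lambda_{\rm tree}+6k\,y^4F,\qquad k=\frac1{16\pi^2},\qquad a=kg_3^2, \tag{1}$$

where $y$ is the SM top Yukawa coupling at $M_S$. At leading power in $M_S/M$ and for every $n$, we determine

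- the leading (LL) and next-to-leading (NLL) terms of $F$, which are $a^nL^{n+1}$ and $a^nL^n$;
- the $X_t$-dependent terms of order $a^nL^{n-1}$;
- the LL terms with any number of additional top Yukawa couplings.

In $F$ we neglect the electroweak gauge couplings and all other Yukawa couplings.

Section 2 sets up the resummation. Section 3 gives explicit results and a comparison with the two-loop literature, and Section 4 concludes. The two-loop RGEs are derived and checked in App. A, and the top-Yukawa corrections are treated in App. B.

## 2 Treatment of logarithms of the gluino mass

We take all squarks, the higgsinos and the heavy Higgs doublet to have masses of order $M_S$. At order $y^4$ every Yukawa coupling is attached to an external Higgs line. The Higgs field is then a background that enters through $m=y|H|$. Between $M_S$ and $M$ the theory is $\overline{\rm MS}$-renormalised QCD with six quarks and twelve scalar triplets $\phi_\alpha$.

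Chiral flavour symmetry, with $m$ as a spurion, and parity restrict the potential to

$$V=3k\,m^4\,\omega+\phi^\dagger\mathcal M\phi+g_3^2\,c(\phi), \tag{2}$$

$$\mathcal M=\mathcal M_0+m\,(X_tE+\text{h.c.})+m^2(\rho P_t+\sigma\mathbb 1), \tag{3}$$

$$c=\frac12\sum_{\alpha\beta}\big(A_{\alpha\beta}I_{\alpha\beta}+B_{\alpha\beta}K_{\alpha\beta}\big),\quad I_{\alpha\beta}=|\phi_\alpha|^2|\phi_\beta|^2,\quad K_{\alpha\beta}=|\phi_\alpha^\dagger\phi_\beta|^2 . \tag{4}$$

Here $\mathcal M_0$ contains the squared soft masses, $E$ maps $\tilde t_L$ to $\tilde t_R$, and $P_t$ projects on the two stops. We have dropped the vacuum energy and the Higgs mass term.

The couplings $(B_{\alpha\beta},A_{\alpha\beta})$ equal $(u,v)$ for squarks of the same chirality and $(w,z)$ for opposite chirality. We identify a quartic polynomial with its vector $(u,w,v,z)$. Let $\Phi_{L,R}=\sum_{\alpha\in L,R}\phi_\alpha\phi_\alpha^\dagger$. Two polynomials occur repeatedly:

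$$\begin{aligned}
D&=\tfrac12\sum_a\big[{\rm tr}\,T^a(\Phi_L-\Phi_R)\big]^2=\big(\tfrac12,-\tfrac12,-\tfrac16,\tfrac16\big),\\
G&=\tfrac12\sum_{ab}\big[{\rm tr}\,\{T^a,T^b\}(\Phi_L+\Phi_R)\big]^2=\big(\tfrac56,\tfrac56,\tfrac{11}{18},\tfrac{11}{18}\big).
\end{aligned}\tag{5}$$

At tree level, supersymmetry gives $c=D$, $\rho=1$ and $\sigma=\omega=0$.

We define the product $c*c'=\frac12\,\partial_i\partial_jc\;\partial_i\partial_jc'$, with derivatives taken with respect to canonical real fields. A flavour matrix splits into four orthogonal parts:

- $\mathcal M_{\rm ns}$, the traceless parts of the $LL$ and $RR$ blocks;
- $\mathcal M_X$, the $LR$ blocks;
- $\mathcal M_\pm\propto{\rm diag}(\mathbb 1_L,\pm\mathbb 1_R)$.

These obey $c*(\phi^\dagger\mathcal M_j\phi)=e_j\,\phi^\dagger\mathcal M_j\phi$ with (App. A)

$$e_{\rm ns}=v+3u,\qquad e_X=z+3w,\qquad e_\pm=e_{\rm ns}+6\,[3(v\pm z)+u\pm w]. \tag{6}$$

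We write $e_j[c']$ for the same linear function evaluated on another polynomial $c'$. We also abbreviate

$$C=\tfrac43,\qquad d=\tfrac16(e_+-e_{\rm ns}),\qquad r=\rho+\sigma,\qquad R=r^2+5\sigma^2 .$$

#### Matching at the gluino mass

We first rederive the one-loop conditions (cf. [11]) in the form needed here. Let $Q$ be the renormalisation scale and $\ell=\ln(Q^2/M^2)$. In a squark background the fermion mass matrix has a quark–gluino block $\mathcal Y$. The matrix $Z=\mathcal Y^\dagger\mathcal Y$ satisfies

$${\rm tr}Z=2Cg_3^2\,\phi^\dagger\phi,\qquad {\rm tr}Z^2=g_3^4(2G+6D),\qquad {\rm tr}ZZ^T=g_3^4(2G-6D).$$

For $m=0$, expanding the fermion determinant before the Euclidean integration gives

$$-\!\int_p{\rm tr}\ln\big[(p^2+Z)(p^2+Z^T)+M^2p^2\big]\;\to\;2kM^2(1+\ell)\,{\rm tr}Z+k\big(\ell\,{\rm tr}Z^2-{\rm tr}ZZ^T\big). \tag{7}$$

For the stops, the integrand linear in $Z$ is multiplied by $p^2/(p^2+m^2)$. This adds $4Ca(1+\ell)m^2P_t$ to $\mathcal M$. The gluino loops also multiply the squark kinetic term by $1+Ca(1+2\ell)$ and the quark kinetic term by $1+Ca(\frac32+\ell)$.

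The change from $\overline{\rm DR}$ to $\overline{\rm MS}$ [13] multiplies the quark mass by $1+Ca$, adds $-aG$ to $c$, and leaves $\mathcal M$ unchanged. Together with the decoupling of the gluino it gives $g_{3,\rm MSSM}^2=g_3^2[1+a(1+2\ell)]$. Collecting these terms, we find

$$\rho=1+4Ca(1+\ell),\qquad\sigma=0,\qquad c=D+a\Big[\big(\tfrac{13}3+\tfrac83\ell\big)D+(2\ell-3)G\Big]. \tag{8}$$

The boundary value of $\omega$ requires the two-loop effective potential [14]. Put $l(x)=\ln(x/Q^2)$ and $J(x)=x[l(x)-1]$. Through two loops, the top and squark contributions in the EFT are

$$\begin{aligned}
\frac{V_t}{3k}&=m^4\Big[\tfrac32-l+Ca\,(6l^2-16l+18)\Big]_{l=l(m^2)},\\
\frac{V_{\tilde q}}{3k}&={\rm tr}\,\mathcal M^2\Big[\tfrac12l-\tfrac34+Ca\big(-\tfrac32l^2+7l-\tfrac{19}2\big)\Big]_{l=l(\mathcal M)}+\frac a2\sum_je_j\,{\rm tr}\big[J(\mathcal M)_j\big]^2 .
\end{aligned}\tag{9}$$

In $\overline{\rm DR}$ the two-loop top polynomial is $6l^2-20l+22$. Converting the mass in the one-loop term supplies the difference $4l-4$, so the change of scheme does not shift $\omega$.

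At leading power the soft squark parameters can be set to zero in this matching. The additional MSSM diagram, with a gluino, a top and a stop, is then

$$\frac{V_{\tilde g}}{3k}=4Ca\big[M^2\,\mathcal I(m^2,m^2,M^2)-J(m^2)^2\big], \tag{10}$$

where $\mathcal I$ is the two-loop vacuum integral called $I$ in [14]. At $Q=M$, with $l=l(m^2)$, the coefficient of $m^4$ in $M^2\mathcal I$ is $l^2+l+\frac{\pi^2}3-\frac52$. Hence (10) contains $Ca\,m^4(12l+\frac{4\pi^2}3-14)$.

On the EFT side, the gluino has shifted the squared stop masses by $3Ca\,m^2$ and the squared top mass by $-3Ca\,m^2$. In the one-loop terms of (9) these shifts produce $12Ca\,m^4(l-1)$. The infrared logarithm cancels in the difference, leaving

$$\omega(M)=Ca\Big(\frac{4\pi^2}3-2\Big). \tag{11}$$

#### Evolution below the gluino mass

With a dot denoting $d/d\ln Q^2$, the two-loop RGEs derived in App. A are

$$\begin{aligned}
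\dot a&=-5a^2+18a^3,\qquad\qquad \dot m/m=-4a-\tfrac{118}3a^2,\\
\dot c&=a\big(\tfrac12c*c-3c+\tfrac32G\big)+a^2\big(\tfrac12\beta_2(c)-18c\big),\\
\dot{\mathcal M}_j&=\big[a(e_j-4)+a^2\Gamma_j\big]\mathcal M_j-16a^2m^2\,\delta_{j+}\mathbb 1,\\
\dot\omega&=\big(16a+\tfrac{472}3a^2\big)\omega+R-1+\tfrac{16}3a\,(2R-1).
\end{aligned}\tag{12}$$

Here $\beta_2$ is given in (A.4), and

$$\begin{aligned}
\Gamma_j&=\tfrac12S+e_j^2-\tfrac12e_j[c*c]+\tfrac{32}3e_j-\tfrac{137}9+80\,\delta_{j+},\\
S&=19(u^2+v^2)+18(w^2+z^2)+18uv+12wz .
\end{aligned}\tag{13}$$

The terms of order $m^2$ in $\mathcal M$ give, with $\rho_+=\rho+6\sigma$,

$$\begin{aligned}
\dot\rho&=\big[a(e_{\rm ns}+4)+a^2(\Gamma_{\rm ns}+\tfrac{236}3)\big]\rho,\\
\dot\rho_+&=\big[a(e_++4)+a^2(\Gamma_++\tfrac{236}3)\big]\rho_+-96a^2 .
\end{aligned}\tag{14}$$

The source $R-1$ in $\dot\omega$ is the difference between the squark and top loops, and it vanishes in the supersymmetric theory. Below $M$ it grows like $aL$, which is why the LL series starts with $aL^2$.

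#### Matching at the squark mass

The EFT has no quark–squark vertex at this order. Therefore $V_t$ cancels against the SM potential, and $y$ is continuous at $M_S$ up to $\mathcal O(a^2)$. The strong couplings are related by $a=a_{\rm SM}[1-\frac a6\,{\rm tr}\,l(\mathcal M_0)]$. For arbitrary squark masses of order $M_S$, our result is

$$\boxed{\,F=\omega(M_S)+\Big[\text{coefficient of }m^4\text{ in }V_{\tilde q}/3k\Big]_{Q=M_S}\,} \tag{15}$$

where the couplings solve (12)–(14) with the boundary conditions (8) and (11) at $Q=M$.

For $\mathcal M_0=M_S^2\mathbb 1$ the coefficient has a short form. Let $\hat X=|X_t|/M_S$ and use units $M_S=1$. The eigenvalues of $\mathcal M$ are $1+\delta$, with $\delta=rm^2\pm m\hat X$ for the stops and $\delta=\sigma m^2$ for the other ten squarks. The coefficients of $(\delta^2,\delta^3,\delta^4)$ in (9) are

- $(0,\frac16,-\frac1{24})$ for the one-loop term;
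- $(-\frac12,\frac56,-\frac{11}{24})$ for the term multiplying $Ca$;
- $(\frac12,-\frac16,\frac1{12})$ for $J$, whose expansion is $-1+\mathcal O(\delta^2)$.

The $LR$ entry of $J(\mathcal M)$ is of order $m^3$ and drops out. The last term of (9) then equals $a[e_{\rm ns}{\rm tr}J_{LL}^2+d\,({\rm tr}J_{LL})^2]$, and we obtain

$$\begin{aligned}
F={}&\omega+r\hat X^2-\frac{\hat X^4}{12}\\
&+a\Big[-(C+e_+)R+(5C+e_+)\,r\hat X^2-\Big(\frac{11C}{12}+\frac{e_+}6-\frac{e_{\rm ns}+d}4\Big)\hat X^4\Big].
\end{aligned}\tag{16}$$

#### Logarithmic accuracy

We count powers of $a$ at fixed $aL$. The omitted terms in (8) are $\mathcal O(a^2)$. Three-loop running changes the couplings by $a^3L=\mathcal O(a^2)$. So $\rho$, $\sigma$ and $c$ at $M_S$ are correct up to $\mathcal O(a^2)$.

The source in the equation for $\omega$ is then also correct up to $\mathcal O(a^2)$. After integration, the error in $\omega$ is $a^2L=\mathcal O(a)$. All terms $a^nL^{n+1}$ and $a^nL^n$ are therefore included.

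By dimensional analysis, $X_t$ does not enter the RGEs of the dimensionless couplings. It appears in $F$ only through the second term of (15). The omitted threshold corrections to that term are $\mathcal O(a^2)$ and depend on $M$ only through the EFT couplings. The $X_t$-dependent part is thus correct up to $\mathcal O(a^2)$, so it also includes all terms $a^nL^{n-1}$.

#### Input parameters

The natural inputs of (15) are the EFT parameters $\mathcal M_0$ and $X_t$ at $M_S$. In terms of these, $F$ contains no positive power of $M$ at any order, by the dimensional argument of [3].

The $\overline{\rm MDR}$ parameters of [3] at $Q=M$ are $\mathcal M_0^{\overline{\rm DR}}+4CaM^2$ and $X_t^{\overline{\rm DR}}-4CaM_3$. The field and mass renormalisations given above imply

$$\mathcal M_0(M)=(1-Ca)\,\mathcal M_0^{\overline{\rm MDR}},\qquad X_t(M)=\big(1-\tfrac12Ca\big)X_t^{\overline{\rm MDR}}. \tag{17}$$

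These values are evolved to $M_S$ with (12). For $\overline{\rm DR}$ input, the conversion omits terms of order $a^2M^2$ and $a^2M$, as in [3]. This affects the translation of the input, but not (15).

For a large hierarchy, the $\overline{\rm DR}$ ratios $\mathcal M_0/M^2$ and $X_t/M$ are of order $a$. They enter (8) and (11) only at $\mathcal O(a^2)$, so the counting above is unchanged.

An existing two-loop calculation is improved by expressing it in the EFT parameters and adding $6ky^4(F-F^{2\ell})$ to $\lambda(M_S)$. Here $F^{2\ell}$ is the expansion of $F$ through $\mathcal O(a)$ at fixed $L$. This keeps the two-loop terms suppressed by $M_S/M$ and avoids double counting.

## 3 Explicit results

We expand each coupling as $f=\sum_na^nf_n(\ell)$, with $a=a(Q)$. An equation $\dot f=\sum_na^nh_n$ then becomes the recursion

$$f_n'=h_n+5(n-1)f_{n-1}-18(n-2)f_{n-2}. \tag{18}$$

Through four loops it requires

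$$\begin{gathered}
D*D=G+\tfrac{34}3D,\qquad D*G=\big(\tfrac72,-\tfrac{73}{18},\tfrac{145}{54},\tfrac{121}{54}\big),\qquad\beta_2(D)=\big(\tfrac{52}9,\tfrac{248}9,\tfrac{1580}{27},\tfrac{1384}{27}\big),\\
\Gamma_{\rm ns}=-\tfrac{40}9+\tfrac{700}9a\ell+\dots,\qquad\Gamma_+-\Gamma_{\rm ns}=64+\tfrac{1792}3a\ell+\dots
\end{gathered}$$

Keeping the two highest powers of $\ell$ at each order, we find

$$\begin{aligned}
e_{\rm ns}&=\tfrac43+a\big(\tfrac{88}9\ell-\tfrac{32}9\big)+a^2\big(\tfrac{1276}{27}\ell^2+\tfrac{416}9\ell\big),\\
d&=a\big(\tfrac{32}3\ell-16\big)+a^2\big(32\ell^2+\tfrac{1168}9\ell\big),\\
\rho&=1+\tfrac{16}3a(\ell+1)+a^2\big(\tfrac{292}9\ell^2+\tfrac{1132}9\ell\big)+a^3\big(\tfrac{5372}{27}\ell^3+\tfrac{32206}{27}\ell^2\big),\\
\sigma&=a^2\big(\tfrac{16}3\ell^2-\tfrac{64}3\ell\big)+a^3\big(\tfrac{512}9\ell^3-\tfrac{104}3\ell^2\big),\\
R&=1+\tfrac{32}3a(\ell+1)+a^2\big(104\ell^2+\tfrac{2392}9\ell\big)+a^3\big(\tfrac{2744}3\ell^3+\tfrac{11500}3\ell^2\big).
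\end{aligned}\tag{19}$$

We now integrate the equation for $\omega$, set $\ell=-L$ and use (16). For degenerate squarks, $F=F_0+F_2\hat X^2+F_4\hat X^4$ with

$$\begin{aligned}
F_0={}&a\Big(\tfrac{16}3L^2-16L+\tfrac{16\pi^2}9-\tfrac{16}3\Big)+a^2\Big(-72L^3+\tfrac{3220}9L^2+\dots\Big)\\
&+a^3\Big(\tfrac{2090}3L^4-4996L^3+\dots\Big)+\mathcal O(a^4),\\[3pt]
F_2={}&1+a\Big(-\tfrac{16}3L+\tfrac{40}3\Big)+a^2\Big(\tfrac{340}9L^2-\tfrac{1988}9L+\dots\Big)\\
&+a^3\Big(-\tfrac{6908}{27}L^3+\tfrac{18838}9L^2+\dots\Big)+\mathcal O(a^4),\\[3pt]
F_4={}&-\tfrac1{12}-\tfrac{10}9a+a^2\Big(\tfrac{194}{27}L+\dots\Big)+a^3\Big(-\tfrac{1625}{81}L^2+\dots\Big)+\mathcal O(a^4).
\end{aligned}\tag{20}$$

The dots stand for lower powers of $L$. Up to the change of parameters, the terms through $\mathcal O(a)$ are the heavy-gluino limit of the threshold correction used in [3]. The $a^2$ and $a^3$ terms are three- and four-loop contributions beyond it. We have not compared the three-loop terms with [8].

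#### Comparison with the two-loop result

For $X_t=0$, the loop contribution to the Higgs mass is $\Delta M_h^2=(2m^4/v_H^2)\,d^2V/d(m^2)^2$, with $v_H\simeq174$ GeV. Using $V_t$ from (9) and $t=\ln(M_S^2/m^2)$, this gives

$$\Delta M_h^2=\frac{12k\,m^4}{v_H^2}\big[t+Ca(6t^2-2t)+F_0\big].$$

The running masses are related to the pole masses by $m=M_t[1-Ca(4+3t)]$ and $M_S^2=M_{\tilde t}^2(1-6Ca)$. With $t$ now formed from pole masses,

$$\Delta M_h^2=\frac{12kM_t^4}{v_H^2}\Big\{t+2Ca\Big[\frac{2\pi^2}3-1-6(L+t)-3t^2+2L^2\Big]\Big\}. \tag{21}$$

This is the on-shell heavy-gluino limit found in the full MSSM in [2]. The agreement tests both matching steps and the running of $\omega$. The other two-loop RGEs are tested in App. A.

#### Size of the corrections

The first term with an additional top Yukawa coupling, derived in App. B, is

$$\delta F=\frac{56}9\,a\,a_t\,L^3,\qquad a_t=\frac{k\,y^2}{\sin^2\beta}. \tag{22}$$

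For orientation we evaluate the terms of $F_0$ at $a=0.0068$ and $L=5$, that is $M\simeq12M_S$:

| | LL | NLL |
|---|---|---|
| three loops | $-0.42$ | $+0.41$ |
| four loops | $+0.14$ | $-0.20$ |

For $y=0.83$ and large $\tan\beta$, (22) contributes $0.02$. If the running below $M_S$ is ignored, a shift $\delta F$ changes $M_h$ by about $4.4\,\delta F$ GeV.

Each entry of the table thus exceeds the experimental error on $M_h$. The LL and NLL terms have opposite signs and similar size, so a resummation based only on one-loop RGEs would be misleading. At such moderate $L$, the uncomputed lower logarithms, starting with $a^2L$ in $F_0$, may also be relevant.

## 4 Conclusions

We have resummed the logarithms of the gluino mass that remain in the prediction for $M_h$ once the power-enhanced terms are absorbed into the stop parameters. The result is (15), together with the RGEs (12) and the boundary conditions (8) and (11). It holds for arbitrary squark masses and mixing of order $M_S$.

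In the strong coupling the accuracy is NLL, and one logarithmic order higher for the stop-mixing terms. Additional powers of the top Yukawa coupling are included at LL accuracy. The expansion reproduces the known two-loop limit and yields the three- and four-loop terms (20) and (22).

We have not implemented the result in a spectrum generator, and we make no claim about the resulting uncertainty of $M_h$. The next logarithmic order of $F_0$ would require two-loop matching of $\rho$, $\sigma$ and $c$, together with three-loop RGEs.

## A Two-loop RGEs without the gluino

We start from the general two-loop $\overline{\rm MS}$ RGEs [15], treating masses as couplings to non-propagating fields. For six quarks and twelve scalar triplets, the gauge coefficients are $11-4-2=5$ and $102-76-44=-18$. The two-loop quark-mass coefficient is $\frac32C^2+C(\frac{97}2-10-11)=\frac{118}3$.

For the potential we use real fields $\varphi_i$ with Hermitian generators $\theta^a$, put $\Theta^{ab}=\{\theta^a,\theta^b\}$, and set $g_3=1$. Subscripts on $V$ denote derivatives, and $V''$ is the Hessian. Contracting the general result with the fields gives $dV/d\ln Q=k\beta^{(1)}+k^2\beta^{(2)}$, where

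$$\begin{aligned}
\beta^{(1)}={}&V*V-3C\varphi_iV_i+3G-6m^4,\\
\beta^{(2)}={}&\tfrac12S\,\varphi_iV_i-\tfrac12V_{ij}V_{ikl}V_{jkl}+C\,{\rm tr}V''^2+3\,{\rm tr}(V''\theta^aV''\theta^a)\\
&-Cb\,\varphi_iV_i+\tfrac54{\rm tr}(V''\Theta^{ab})\,\varphi\Theta^{ab}\varphi+\tfrac14(\Theta^{ab}\varphi)V''(\Theta^{ab}\varphi)\\
&+b'G+81\big(G_1+\tfrac12G_8\big)-24C\,m^2\phi^\dagger\phi-24C\,m^4 .
\end{aligned}\tag{A.1}$$

The constants are $b=35-10-11-\frac32C=12$ and $b'=\frac{161}2-32-28-30C=-\frac{39}2$. The quantity $S$ is defined by $S\delta_{ij}=\frac16V_{iklm}V_{jklm}$, which gives the expression in (13). The polynomials $G_1=(0,0,\frac89,\frac89)$ and $G_8=G-G_1$ come from the colour-singlet and colour-octet parts of $\Phi_L+\Phi_R$.

With $i,j$ now colour indices, the Hessian of (4) has the blocks

$$\begin{aligned}
\frac{\partial^2c}{\partial\phi^*_{i\alpha}\partial\phi_{j\beta}}={}&\delta_{\alpha\beta}\sum_\gamma\big(A_{\alpha\gamma}\delta_{ij}|\phi_\gamma|^2+B_{\alpha\gamma}\phi_{i\gamma}\phi^*_{j\gamma}\big)+A_{\alpha\beta}\phi_{i\alpha}\phi^*_{j\beta}+B_{\alpha\beta}\delta_{ij}\phi_\beta^\dagger\phi_\alpha,\\
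\frac{\partial^2c}{\partial\phi^*_{i\alpha}\partial\phi^*_{j\beta}}={}&A_{\alpha\beta}\phi_{i\alpha}\phi_{j\beta}+B_{\alpha\beta}\phi_{i\beta}\phi_{j\alpha}.
\end{aligned}\tag{A.2}$$

Squaring them gives, for any symmetric $A$ and $B$ and with $\epsilon_\alpha=A_{\alpha\alpha}+3B_{\alpha\alpha}$,

$$\begin{aligned}
\tfrac12(c*c)^A_{\alpha\beta}&=2A_{\alpha\beta}^2+B_{\alpha\beta}^2+(3AA+AB+BA)_{\alpha\beta}+(\epsilon_\alpha+\epsilon_\beta)A_{\alpha\beta}+(B_{\alpha\alpha}+B_{\beta\beta})B_{\alpha\beta},\\
\tfrac12(c*c)^B_{\alpha\beta}&=4A_{\alpha\beta}B_{\alpha\beta}+3B_{\alpha\beta}^2+(BB)_{\alpha\beta}+(A_{\alpha\alpha}+A_{\beta\beta})B_{\alpha\beta}.
\end{aligned}\tag{A.3}$$

The blocks (A.2) are linear maps acting on $\phi\phi^\dagger$ and $\phi\phi$. For the flavour-symmetric couplings of Section 2 they are diagonal in the twelve channels below. The table lists the colour Casimir $C_j$, the eigenvalue $e_j$, and the squared norm $O_j$ of the projected bilinear. The symbols $I_{s,o}$ and $K_{s,o}$ denote sums over ordered pairs of the same or opposite chirality.

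| colour | $C_j$ | flavour | $e_j$ | $O_j$ |
|---|---|---|---|---|
| $1$ | $0$ | ns | $v+3u$ | $K_s/3-I_s/18$ |
| $1$ | $0$ | $X$ | $z+3w$ | $K_o/3$ |
| $1$ | $0$ | $\pm$ | $e_\pm$ of (6) | $(I_s\pm I_o)/36$ |
| $8$ | $3$ | ns | $v$ | $19I_s/18-K_s/2$ |
| $8$ | $3$ | $X$ | $z$ | $I_o-K_o/3$ |
| $8$ | $3$ | $\pm$ | $v+6(u\pm w)$ | $(K_s\pm K_o)/12-(I_s\pm I_o)/36$ |
| $6,\bar3$ | $\frac{10}3,\frac43$ | same | $v\pm u$ | $(I_s\pm K_s)/2$ |
| $6,\bar3$ | $\frac{10}3,\frac43$ | opposite | $z\pm w$ | $(I_o\pm K_o)/2$ |

Two identities reduce (A.1) to these data. The first is $V_{ikl}V_{jkl}=(V*V)_{ij}-V_{ijkl}V_{kl}$. The second is $\theta^aW\theta^a=(C-\frac12C_j)W$ for a matrix $W$ in channel $j$. The quartic part of $\beta^{(2)}$ becomes

$$\begin{aligned}
\beta_2(c)={}&(2S-64)\,c-c*(c*c)+\sum_j\big[2e_j^3+(8C-3C_j)e_j^2\big]O_j+\tfrac12\,c*G\\
&+\big(9e_++\tfrac{123}2\big)G_1+\big(9[v+6(u+w)]+21\big)G_8 ,
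\end{aligned}\tag{A.4}$$

where the sum runs over all twelve channels.

For the terms linear in $\mathcal M_j$, the first line of $\beta^{(2)}$ gives $S+2e_j^2-e_j[c*c]+16Ce_j$. Since $\Theta^{ab}\Theta^{ab}=\frac{28}9$, the second line gives $-32+\frac{14}9+160\,\delta_{j+}$. Half the sum is $\Gamma_j$.

The field-independent part of $dV/d\ln Q$ is

$$3k\big[(1+8Ca)\,{\rm tr}\mathcal M^2-(2+8Ca)\,m^4\big].$$

The coefficient of $m^4$ in ${\rm tr}\mathcal M^2$ is $2R$, which yields the equation for $\omega$ in (12).

#### Check with supersymmetry

When the gluino terms of [15] are restored, the equations must reproduce the two-loop MSSM RGEs [16]. In $\overline{\rm MS}$ the supersymmetric point has $c=D+a(D-G)$ and a squared gluino Yukawa coupling $g_3^2(1+\frac83a)$ [13]. These shifts feed into the one-loop terms.

The table lists the $\mathcal O(a^2)$ coefficients of $d/d\ln Q$. The rows for $m^2\sigma$ and for the quartic couplings are in units of $m^2$ and $g_3^2$. In each row the first three entries add up to the MSSM value converted to $\overline{\rm MS}$.

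| | two-loop, EFT | two-loop, gluino | shifted one-loop | MSSM |
|---|---|---|---|---|
| $\ln\mathcal M_{0,\rm ns}$ | $-80/9$ | $-16/9$ | $32/3$ | $0$ |
| $\ln m$ | $-236/3$ | $508/9$ | $64/9$ | $-136/9$ |
| $m^2\sigma$ | $-32/3$ | $64/3$ | $-32/3$ | $0$ |
| $g_3^2u$ | $52/9$ | $40$ | $-250/9$ | $18$ |
| $g_3^2w$ | $248/9$ | $-280/9$ | $50/9$ | $2$ |
| $g_3^2v$ | $1580/27$ | $-1160/27$ | $-98/9$ | $14/3$ |
| $g_3^2z$ | $1384/27$ | $-680/27$ | $-434/27$ | $10$ |

## B Leading logarithms with the top Yukawa coupling

We now let $H_u$ and the higgsino propagate. Let $Y$, $Y_Q$ and $Y_U$ be the squared couplings of the vertices $H_uq_Lt_R$, $\tilde H\tilde Qt_R$ and $\tilde Hq_L\tilde t_R$. The Higgs-dependent quartic terms are

$$\tfrac12\lambda_u|H_u|^4+|H_u|^2\sum_\alpha\kappa_\alpha|\phi_\alpha|^2+\kappa'|H_u\!\cdot\!\tilde Q|^2 .$$

In this appendix $A$ and $B$ are general symmetric matrices that include the factor $g_3^2$. We set $q_\alpha=1$ for the two components of $\tilde Q$ and $s_\alpha=1$ for $U=\tilde t_R$; both vanish otherwise. The squark anomalous dimensions are $\gamma_\alpha=-4g_3^2+Y_Qq_\alpha+2Y_Us_\alpha$.

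With $\tau=\ln(Q/M)$ and $df/d\tau=k\beta_f$, the one-loop formulas of [15] give

$$\begin{aligned}
\beta_{g_3^2}&=-10g_3^4,\qquad\beta_Y=Y(9Y+2Y_Q+Y_U-16g_3^2),\\
\beta_{Y_Q}&=Y_Q(2Y+7Y_Q+3Y_U-8g_3^2),\qquad\beta_{Y_U}=Y_U(Y+3Y_Q+8Y_U-8g_3^2),\\
\beta_{A_{\alpha\beta}}&=(c*c)^A_{\alpha\beta}+2(\gamma_\alpha+\gamma_\beta)A_{\alpha\beta}+\tfrac{11}6g_3^4+4\kappa_\alpha\kappa_\beta+2\kappa'(\kappa_\alpha q_\beta+\kappa_\beta q_\alpha)\\
&\quad-4Y_QY_U(q_\alpha s_\beta+s_\alpha q_\beta)-4Y_U^2s_\alpha s_\beta,\\
\beta_{B_{\alpha\beta}}&=(c*c)^B_{\alpha\beta}+2(\gamma_\alpha+\gamma_\beta)B_{\alpha\beta}+\tfrac52g_3^4+(2\kappa'^2-4Y_Q^2)q_\alpha q_\beta-4Y_U^2s_\alpha s_\beta,\\
\beta_{\kappa_\alpha}&=\kappa_\alpha(4\kappa_\alpha+6\lambda_u+2\epsilon_\alpha+6Y+2\gamma_\alpha)+\sum_\beta(3A+B)_{\alpha\beta}(2\kappa_\beta+\kappa'q_\beta)\\
&\quad+(2\kappa'^2+2\lambda_u\kappa'-4YY_Q)q_\alpha-4YY_Us_\alpha,\\
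\beta_{\kappa'}&=\kappa'(8\kappa_Q+4\kappa'+2\lambda_u+2\epsilon_Q+6Y+2\gamma_Q),\\
\beta_{\lambda_u}&=12\lambda_u^2+12Y\lambda_u+6\Big(\sum_\alpha\kappa_\alpha^2+2\kappa_Q\kappa'+\kappa'^2\Big)-12Y^2 .
\end{aligned}\tag{B.1}$$

If only $\tilde Q$ and $\tilde t_R$ are kept and $\lambda_u$ is dropped, the Yukawa and quartic equations reduce to those of [10] with vanishing bottom Yukawa coupling.

At $Q=M$ one has $Y=Y_Q=Y_U=\kappa'=\kappa_U$, while $\lambda_u$ and the other $\kappa_\alpha$ vanish. The squark quartic couplings are $g_3^2D$, with $Y$ added to $B_{QU}$. Tree-level matching at $M_S$ gives $\lambda=\lambda_u\sin^4\beta$ and $y^2=Y\sin^2\beta$. The LL result to all orders in $a$ and $a_t$ is therefore

$$F_{\rm LL}=\frac{\lambda_u}{6kY^2}\bigg|_{Q=M_S}. \tag{B.2}$$

To derive (22), we subtract the supersymmetric trajectory, on which $\beta_Y=Y(12Y-8Cg_3^2)$. At first order in $a$ and $\tau$, the non-zero deviations are

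$$(\delta Y,\delta Y_Q,\delta Y_U,\delta\kappa',\delta\kappa_U,\delta B_{QU})=(-4,2,2,4,4,-8)\,CaY\tau .$$

The source of $\lambda_u$ is $\Delta=\kappa_Q+\kappa'+\kappa_U-2Y$. Linearising (B.1) gives

$$\begin{aligned}
\frac{d\Delta}{d\tau}&=16CaY+a_t\big(22\delta\kappa'+20\delta\kappa_U+4\delta B_{QU}-38\delta Y-6\delta Y_Q-2\delta Y_U\big)\\
&=16CaY(1+17a_t\tau),\\
\frac{d\lambda_u}{d\tau}&=12kY(\lambda_u+\Delta).
\end{aligned}$$

With $Y=Y(M)(1+12a_t\tau)$, two integrations give

$$\lambda_u=96\,Cak\,Y(M)^2\big(\tau^2+\tfrac{65}3a_t\tau^3\big)=96\,Cak\,Y(Q)^2\big(\tau^2-\tfrac73a_t\tau^3\big).$$

At $\tau=-L/2$, (B.2) becomes $\frac{16}3aL^2+\frac{56}9aa_tL^3$. The first term agrees with (20), and the second is (22).
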